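\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\BA}{{\mathbb A}}\newcommand{\BC}{{\mathbb C}}
\newcommand{\BN}{{\mathbb N}}\newcommand{\BR}{{\mathbb R}}
\newcommand{\BS}{{\mathbb S}}\newcommand{\BT}{{\mathbb T}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fA}{{\mathfrak A}}\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\wtilF}{\widetilde{F}}\newcommand{\wtilG}{\widetilde{G}}
\newcommand{\wtilT}{\widetilde{T}}
\newcommand{\la}{\lambda}
\newcommand{\kr}{\operatorname{Ker}}
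\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ISC}{{\mathbb I}_{\textup{SC}}}
\newcommand{\IEAE}{{\mathbb I}_{\textup{EAE}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\ands}{\quad\mbox{and}\quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Schur coupling, homotopy and Fredholm indices]{Schur coupling is stably a homotopy condition, but its Fredholm indices need not form a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A62; Secondary 47A53, 46B03, 47L20}

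\keywords{Equivalence after extension; Schur coupling; Fredholm index; general linear group; primary factorization property; Gowers--Maurey spaces}

\begin{abstract}
Banach space operators that are Schur coupled (SC) are equivalent after extension (EAE), and Bart and Tsekanovskii asked when the converse holds. Let $U$ on $\cX$ and $V$ on $\cY$ be EAE. We prove that, up to extension of $U$ by the identity on finitely many copies of $\cX$, they are SC precisely when the invertible operator that couples them can be deformed into a block diagonal one. No extension is needed if $\cX$ is a finite direct sum of spaces with the primary factorization property, whatever the space $\cY$. In general the number of copies cannot be bounded, even for Fredholm operators. In fact, the possible sets of indices of SC Fredholm operators on a pair of Banach spaces are exactly the unions of subgroups of $\BZ$. This disproves the conjecture of ter Horst and Laustsen that such a set is always a group.
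\end{abstract}

\maketitle

\section{Introduction}

Let $\cX$ and $\cY$ be complex Banach spaces, and consider $U\in\cB(\cX)$ and $V\in\cB(\cY)$. As usual, $\cB(\cX,\cY)$ is the space of bounded linear operators from $\cX$ to $\cY$, and $\cB(\cX)=\cB(\cX,\cX)$. The group of invertible operators on $\cX$, with the norm topology, is denoted by $\GL(\cX)$.

One calls $U$ and $V$ {\em equivalent after extension (EAE)} if, for suitable Banach spaces $\cX_0$ and $\cY_0$, the operator $U\oplus I_{\cX_0}$ is obtained from $V\oplus I_{\cY_0}$ by multiplication with invertible operators on both sides. They are {\em Schur coupled (SC)} if
\begin{equation}\label{SC}
U=A-BD^{-1}C \ands V=D-CA^{-1}B
\end{equation}
for some $A\in\GL(\cX)$, $D\in\GL(\cY)$, $B\in\cB(\cY,\cX)$ and $C\in\cB(\cX,\cY)$. By a {\em coupling} of $U$ and $V$ we mean an operator $M\in\GL(\cX\oplus\cY)$ with
\[
M=\mat{U&*\\ *&*}\ands M^{-1}=\mat{*&*\\ *&V}.
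\]
If a coupling exists, then $U$ and $V$ are {\em matricially coupled (MC)}.

The study of these relations goes back to the work of Bart, Gohberg and Kaashoek on integral equations \cite{BGK84}. EAE and MC are the same relation \cite{BGK84,BT92a}, and SC implies both \cite{BT92b,BT94}. The problem of Bart and Tsekanovskii \cite{BT94}, as formulated in \cite[Question 1.2]{tHL}, is to determine the conditions on the spaces and the operators under which EAE implies SC. The implication holds for Fredholm operators of index zero \cite{BT92b,BGKR05}, for norm limits of invertible operators \cite{tHR13}, for Hilbert space operators \cite{tHR13,T14}, and, by a theorem of ter Horst, Messerschmidt, Ran, Roelands and Wortel \cite{tHMRRW18}, for inessential operators. It fails for the forward shifts on $\ell^p$ and $\ell^q$ when $p\neq q$, as was discovered in \cite{tHMRR19}. Subsequent work has dealt with relatively regular operators \cite{tHMR20} and Fredholm operators \cite{tHL}.

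Our first main result identifies the obstruction without any restriction on the operators. We say that $M\in\GL(\cX\oplus\cY)$ is {\em homotopically diagonal} if a path in $\GL(\cX\oplus\cY)$ joins it to a block diagonal operator. A Banach space $\cW$ has the {\em primary factorization property (PFP)} if for each $T\in\cB(\cW)$ the identity $I_\cW$ factors through $T$ or through $I_\cW-T$.

\begin{theorem}\label{T:main1}
Let $U\in\cB(\cX)$ and $V\in\cB(\cY)$ be EAE, and let $M$ be any coupling of $U$ and $V$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $I_{\cX^n}\oplus U$ and $V$ are SC for some $n\geq0$;
\item[(ii)] $I_{\cX^n}\oplus M$, acting on $\cX^{n+1}\oplus\cY$, is homotopically diagonal for some $n\geq0$;
\item[(iii)] $V$ is the sum of an invertible operator and finitely many operators that factor through $\cX$.
\end{itemize}
Assume in addition that $\cX$ is a finite direct sum of spaces with the PFP, while $\cY$ is arbitrary. Then one can take $n=0$ in \textup{(i)} and \textup{(ii)}, so that
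\[
\mbox{$U$ and $V$ are SC}\quad\Longleftrightarrow\quad\mbox{$M$ is homotopically diagonal}.
\]
In this case EAE and SC coincide on the pair $(\cX,\cY)$ if and only if every connected component of $\GL(\cX\oplus\cY)$ contains a block diagonal operator.
\end{theorem}

Spaces with the PFP include $c_0$, $C[0,1]$, and $\ell^p$ and $L^p[0,1]$ for $1\leq p\leq\infty$, see \cite{DJ10,KL12} and the references given there. Further examples are the James space \cite{L02}, the dyadic Hardy space $H^1$ and the separable rearrangement invariant function spaces on $[0,1]$, see \cite{LS}. A recent account of the property is \cite{AK26}. If $\cX$ is a finite direct sum of such spaces and the groups $\GL(\cX)$ and $\GL(\cY)$ are connected, then the theorem says that EAE and SC coincide exactly when $\GL(\cX\oplus\cY)$ is connected. Thus the counterexample of \cite{tHMRR19} has the same source as Douady's example \cite{D65} of a direct sum of two sequence spaces with a disconnected linear group.

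Our second main result shows that the extensions in Theorem \ref{T:main1} cannot be avoided in general. Let $\ISC(\cX,\cY)$ be the set of integers $k$ for which there are Fredholm operators $U\in\cB(\cX)$ and $V\in\cB(\cY)$ of index $k$ that are SC, and define $\IEAE(\cX,\cY)$ in the same way with EAE in place of SC. Ter Horst and Laustsen \cite[Theorem 1.6 and Proposition 1.7]{tHL} proved that $\IEAE(\cX,\cY)$ is the group of integers that occur as a Fredholm index both on $\cX$ and on $\cY$, and that two Fredholm operators that are EAE are SC if and only if their index lies in $\ISC(\cX,\cY)$. Hence these two sets govern the problem for Fredholm operators. In \cite[Remark 1.8]{tHL} they conjectured that $\ISC(\cX,\cY)$ is always a group as well. We determine all possibilities for the two sets, and find that the conjecture is false.

\begin{theorem}\label{T:main2}
For all Banach spaces $\cX$ and $\cY$ the set $\ISC(\cX,\cY)$ is a nonempty union of subgroups of $\IEAE(\cX,\cY)$. Conversely, let $d\geq0$ be an integer and let $\Sigma$ be any nonempty union of subgroups of $d\BZ$. Then there are separable Banach spaces $\cX$ and $\cY$ with
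\[
\IEAE(\cX,\cY)=d\BZ\ands \ISC(\cX,\cY)=\Sigma .
\]
Moreover, they can be chosen so that $\ISC(\cX^n,\cY)=\Sigma+\cdots+\Sigma$, with $n$ terms, for every $n\geq1$.
\end{theorem}

For instance, there is a pair of spaces on which EAE implies SC for Fredholm operators of every index except $1$ and $-1$. The last statement of the theorem leads to the following complement to Theorem \ref{T:main1}.

\begin{corollary}\label{C:unbounded}
For every $n\geq0$ there are Banach spaces $\cX$ and $\cY$ and Fredholm operators $U\in\cB(\cX)$ and $V\in\cB(\cY)$ that have a coupling in the identity component of $\GL(\cX\oplus\cY)$, while $I_{\cX^n}\oplus U$ and $V$ are not SC.
\end{corollary}

The spaces in Theorem \ref{T:main2} are subspaces of the shift space of Gowers and Maurey \cite{GM97}. Spaces from \cite{GM97} were used earlier by Aiena and Gonz\'alez \cite{AG00} in the theory of inessential operators, and in \cite{tHL} to construct examples for Schur coupling. An operator on the shift space has a symbol on the unit circle. The new step here is to pass to subspaces on which all symbols factor through a space filling curve. This brings in the topology of a higher dimensional space, where an argument of Borsuk--Ulam type prevents the addition of indices.

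\begin{remark}
We do not characterize the spaces $\cX$ for which $n=0$ always suffices in Theorem \ref{T:main1}. In particular, we do not know whether it is enough that $\cX$ be isomorphic to its square.
\end{remark}

The two parts of Theorem \ref{T:main1} are proved in Sections \ref{S:general} and \ref{S:PFP}. Section \ref{S:GM} contains the construction of the subspaces, and Section \ref{S:ProofMain} the proofs of Theorem \ref{T:main2} and Corollary \ref{C:unbounded}. In Section \ref{S:Appl} we evaluate the criterion of Theorem \ref{T:main1} for some concrete spaces.

Finally, we fix some terminology. An operator $S$ {\em factors through the operator} $T$ if $S=PTJ$ for some operators $P$ and $J$, and it {\em factors through the space} $\cW$ if it factors through $I_\cW$. Isomorphism of Banach spaces is written as $\simeq$. The index $\Ind(T)$ is the dimension of the kernel of $T$ minus the codimension of its range. An operator is {\em upper semi-Fredholm} if it has a finite dimensional kernel and closed range. We use the classical facts that this property is stable under strictly singular perturbations and that the index is constant along paths of such operators, see \cite{A04}.

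\section{The case of arbitrary Banach spaces}\label{S:general}

In this section and the next, $M$ is a coupling of $U$ and $V$, and we write
\[
M=\mat{U&G\\F&L},\qquad M^{-1}=\mat{K&\wtilG\\ \wtilF&V}.
\]
We refer to $L$ as the {\em corner} of $M$. The entries satisfy
\begin{equation}\label{Ids}
\wtilG F=I_\cX-KU,\qquad G\wtilF=I_\cX-UK,\qquad \wtilF G=I_\cY-VL.
\end{equation}
For $H\in\cB(\cX,\cY)$ and $H'\in\cB(\cY,\cX)$ the operator
\begin{equation}\label{Mod}
\mat{I&0\\H&I}M\mat{I&H'\\0&I}=\mat{U&G+UH'\\F+HU&L+FH'+HG+HUH'}
\end{equation}
is again a coupling of $U$ and $V$. We call it a {\em modification} of $M$; similar transformations appear in \cite[Lemma 4.3]{tHR13}. A modification of a modification is a modification. We say that $M$ is {\em reducible} if it has a modification with an invertible corner. For a Banach space $\cW$ we regard $I_\cW\oplus M$ as a coupling of $I_\cW\oplus U$ and $V$.

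The first part of Theorem \ref{T:main1} is contained in the next proposition.

\begin{proposition}\label{P:stable}
Each of the conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} in Theorem \ref{T:main1} holds if and only if $I_{\cX^n}\oplus M$ is reducible for some $n\geq0$.
\end{proposition}

We need three lemmas. The relation between SC and couplings with an invertible corner in the first one is due to Bart and Tsekanovskii \cite{BT92b}.

\begin{lemma}\label{L:reducible}
If $M$ is reducible, then $U$ and $V$ are SC and $M$ is homotopically diagonal.
\end{lemma}

\begin{proof}[\bf Proof]
Replacing $H$ and $H'$ in \eqref{Mod} by $tH$ and $tH'$, $0\leq t\leq1$, gives a path from $M$ to its modification. So we may assume that $L$ is invertible. With $A=U-GL^{-1}F$ we then have
\[
M=\mat{I&GL^{-1}\\0&I}\mat{A&0\\0&L}\mat{I&0\\L^{-1}F&I}.
\]
Hence $A$ is invertible and $M$ is homotopically diagonal. Inverting the three factors gives $V=L^{-1}+L^{-1}FA^{-1}GL^{-1}$. Thus \eqref{SC} holds with $B=-GL^{-1}$, $C=L^{-1}F$ and $D=L^{-1}$.
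\end{proof}

\begin{lemma}\label{L:extension}
Let $\cW$ be a Banach space. Then $I_\cW\oplus M$ is reducible if and only if $M$ has a modification whose corner is the sum of an invertible operator and an operator that factors through $\cW$.
\end{lemma}

\begin{proof}[\bf Proof]
By \eqref{Mod}, the corners of the modifications of $I_\cW\oplus M$ are the operators
\[
L+FH'+HG+HUH'+H_0H_0',
\]
where $H$ and $H'$ are as before, $H_0\in\cB(\cW,\cY)$ and $H_0'\in\cB(\cY,\cW)$.
\end{proof}

Let $\fJ$ be the ideal in $\cB(\cY)$ of the operators that factor through $\cX^n$ for some $n$. It need not be closed, and it does not change when $\cX$ is replaced by $\cX^{n+1}$. Condition (iii) says that $V\in\GL(\cY)+\fJ$.

\begin{lemma}\label{L:subgroup}
We have $V\in\GL(\cY)+\fJ$ if and only if $L\in\GL(\cY)+\fJ$. Both hold if $M$ is homotopically diagonal.
\end{lemma}

\begin{proof}[\bf Proof]
Taking the right lower entry modulo $\fJ$ is a homomorphism from $\GL(\cX\oplus\cY)$ into the group of units of $\cB(\cY)/\fJ$. Therefore the invertible operators whose right lower entry lies in $\GL(\cY)+\fJ$ form a subgroup $\cG$. The first claim says that $M^{-1}\in\cG$ if and only if $M\in\cG$. Since $\cG$ contains a neighborhood of the identity, it is open and closed. It also contains the invertible block diagonal operators, which gives the second claim.
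\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:stable}]
If $I_{\cX^n}\oplus M$ is reducible, then (i) and (ii) hold by Lemma \ref{L:reducible}. The second formula in \eqref{SC} shows that (i) implies (iii), and Lemma \ref{L:subgroup}, applied to $I_{\cX^n}\oplus M$, shows that (ii) implies (iii). If (iii) holds, then $L\in\GL(\cY)+\fJ$ by Lemma \ref{L:subgroup}, and so $I_{\cX^n}\oplus M$ is reducible for some $n$ by Lemma \ref{L:extension}.
\end{proof}

\section{The case that $\cX$ is a direct sum of spaces with the PFP}\label{S:PFP}

The second part of Theorem \ref{T:main1} rests on the following cancellation result, in which $\cX$ and $\cY$ are arbitrary.

\begin{proposition}\label{P:cancel}
Let $\cW$ be a Banach space with the PFP that is isomorphic to a complemented subspace of $\cX$. If $I_\cW\oplus M$ is reducible, then so is $M$.
\end{proposition}

Fix such a space $\cW\neq\{0\}$. Let $\fM$ be the class of operators, between arbitrary Banach spaces, through which $I_\cW$ does not factor; compare \cite{DJ10}. This class is closed under composition with operators on either side. It is also closed under addition: if $P(T_1+T_2)J=I_\cW$, then the PFP, applied to $PT_1J$, shows that $T_1\notin\fM$ or $T_2\notin\fM$.

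Call a Banach space $\cV$ {\em absorbed} if $\cW\oplus\cV\simeq\cW$, and let $\fA$ be the class of operators that factor through an absorbed space. A direct sum of two absorbed spaces is absorbed, so $\fA$ is closed under addition and composition too. Note that the sum of an operator in $\fA$ and an operator that factors through $\cW$ again factors through $\cW$.

\begin{lemma}\label{L:absorbed}
If $I_\cW\oplus M$ is reducible, then $M$ has a modification whose corner is of the form
\begin{equation}\label{L0R}
L=L_0+R\quad\mbox{with}\quad L_0\in\GL(\cY),\ R\in\fA.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
By Lemma \ref{L:extension} we may assume that $L=E(I-R_1R_2)$ with $E\in\GL(\cY)$, $R_1\in\cB(\cW,\cY)$ and $R_2\in\cB(\cY,\cW)$. We may also assume that $I_\cW-R_2R_1\notin\fM$. Indeed, suppose that this operator is in $\fM$, and modify $M$ with $H=ER_1R_2\wtilF$ and $H'=0$. By \eqref{Ids} the new corner is $E(I-R_1R_2')$, where $R_2'=R_2VL$. Since
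\[
R_2'R_1=R_2VER_1(I_\cW-R_2R_1)\in\fM,
\]
we have $I_\cW-R_2'R_1\notin\fM$.

For $z\in\BC$ put $T_z=I_\cW-zR_2R_1$. As $z'T_z-zT_{z'}=(z'-z)I_\cW$, there is at most one $z$ with $T_z\in\fM$, and it is neither $0$ nor $1$. For any other $z$, choose $P$ and $J$ with $PT_zJ=I_\cW$. Then $I-JPT_z$ and $I-T_zJP$ are projections on $\cW$ whose kernels are isomorphic to $\cW$, so their ranges are absorbed. Thus $JP$ is an inverse of $T_z$ modulo $\fA$, and consequently $I+zR_1JPR_2$ is an inverse of $I_\cY-zR_1R_2$ modulo $\fA$.

Let $\overline{\fA}$ be the closure of $\fA\cap\cB(\cY)$, and join $0$ to $1$ by a path that avoids the exceptional value of $z$. We see that the class of $I-R_1R_2$ lies in the identity component of the group of units of the Banach algebra $\cB(\cY)/\overline{\fA}$. It is therefore a product of exponentials, and so it is the class of an invertible operator. Hence $L\in\GL(\cY)+\overline{\fA}$. Since $\GL(\cY)$ is open, \eqref{L0R} follows.
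\end{proof}

\begin{lemma}\label{L:large}
Assume that \eqref{L0R} holds and $U\notin\fM$. Then $M$ is reducible.
\end{lemma}

\begin{proof}[\bf Proof]
Choose $P\in\cB(\cX,\cW)$ and $J\in\cB(\cW,\cX)$ with $PUJ=I_\cW$. The operator $FJPG-R$ factors through $\cW$, say $FJPG-R=R_1R_2$. For $H=(R_1-FJ)P$ and $H'=J(R_2-PG)$ one computes that
\[
L+FH'+HG+HUH'=L-FJPG+R_1R_2=L_0.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:small}
Assume that \eqref{L0R} holds and $U\in\fM$. Then $M$ is reducible.
\end{lemma}

\begin{proof}[\bf Proof]
We have $I_\cX\notin\fM$, because $\cX$ has a complemented copy of $\cW$. The first two identities in \eqref{Ids} now show that $F\notin\fM$ and $G\notin\fM$. The same is true for the off-diagonal entries of every modification of $M$. We make three successive modifications.

Choose $P\in\cB(\cY,\cW)$ and $J\in\cB(\cW,\cX)$ with $PFJ=I_\cW$, and put $E=FJ$, so that $PE=I_\cW$. The modification $M_1$ with $H=0$ and $H'=-JPL$ has corner
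\[
L_1=(I-EP)L.
\]
The operator $L_1-L_0=R-EPL$ factors through $\cW$, so we can write $I-L_0^{-1}L_1=R_1R_2$ with $R_1\in\cB(\cW,\cY)$ and $R_2\in\cB(\cY,\cW)$.

Let $\wtilF_1$ be the left lower entry of $M_1^{-1}$, and let $M_2$ be the modification of $M_1$ with $H=ER_2\wtilF_1$ and $H'=0$. By \eqref{Ids} its corner is
\[
L_2=L_1+ER_2(I-VL_1).
\]
We have $(I-EP)L_2=L_1$ and $PL_2=R_2(I-VL_1)$. Together with the identity
\[
I=(L_0^{-1}+R_1R_2V)L_1+R_1R_2(I-VL_1),
\]
this shows that $L_2$ is left invertible. Let $\cC$ be a complement of its range. We claim that $\cC$ is absorbed. The operator $L_2-L_0-R$ has $E$ as a left factor, so $L_2-L_0$ factors through $\cW$. Write $L_0^{-1}L_2=I_\cY-S_1S_2$ with $S_1\in\cB(\cW,\cY)$ and $S_2\in\cB(\cY,\cW)$. This operator and $I_\cW-S_2S_1$ are SC, hence EAE. So $I_\cW-S_2S_1$ is left invertible with cokernel isomorphic to $\cC$, which gives $\cW\simeq\cW\oplus\cC$.

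Finally, let $G_2$ be the right upper entry of $M_2$, and choose $P'\in\cB(\cX,\cW)$ and $J'\in\cB(\cW,\cY)$ with $P'G_2J'=I_\cW$. With $\cY'=\kr P'G_2$ we have
\[
\cY=\cY'\oplus J'\cW\ands \cY=L_2\cY'\oplus L_2J'\cW\oplus\cC.
\]
Since $\cC$ is absorbed, there is an isomorphism $\Theta$ from $\cW$ onto $L_2J'\cW\oplus\cC$. Modify $M_2$ with $H=(\Theta-L_2J')P'$ and $H'=0$. The new corner $L_3=L_2+HG_2$ agrees with $L_2$ on $\cY'$ and satisfies $L_3J'=\Theta$. Hence it is invertible.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:cancel}]
By Lemma \ref{L:absorbed} we may assume that \eqref{L0R} holds. Then one of Lemmas \ref{L:large} and \ref{L:small} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main1}]
The equivalence of (i), (ii) and (iii) follows from Proposition \ref{P:stable}. Assume that these conditions hold and that $\cX$ is a finite direct sum of spaces with the PFP. Then $I_{\cX^n}\oplus M$ is reducible for some $n$, and $\cX^n$ is a finite direct sum of spaces with the PFP, each of which is complemented in $\cX$. Proposition \ref{P:cancel} removes these summands one at a time. Thus $M$ is reducible, and Lemma \ref{L:reducible} gives (i) and (ii) with $n=0$. For the last statement, note that every $M\in\GL(\cX\oplus\cY)$ is a coupling of some pair of operators, and that this pair is EAE.
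\end{proof}

\section{Banach spaces whose operators have prescribed symbols}\label{S:GM}

Let $\BA$ be the Wiener algebra of functions $f(z)=\sum_{j\in\BZ}c_jz^j$ on the unit circle $\BT$ with $\|f\|_\BA=\sum_j|c_j|<\infty$. If $f$ has no zeros, then $\wind(f)$ denotes its winding number. Fix a nonempty closed set $\Gamma\subset\BT^3$, and for $m\in\BZ$ put
\[
\BA_m=\{f\in\BA\colon f(z)=\la^mf(z')\mbox{ for all }(z,z',\la)\in\Gamma\}.
\]
This section is devoted to the following result.

\begin{proposition}\label{P:symbols}
There are separable Banach spaces $\cZ_0$ and $\cZ_1$ and linear maps
\[
\sym\colon\cB(\cZ_a,\cZ_b)\to\BA_{b-a}\qquad(a,b\in\{0,1\})
\]
with dense range, such that $\sym(I)=1$ and $\sym(TS)=\sym(T)\sym(S)$ whenever $TS$ is defined. Moreover, $T\in\cB(\cZ_a)$ is Fredholm if and only if $\sym(T)$ has no zeros, and then $\Ind(T)=-\wind(\sym(T))$.
\end{proposition}

We first recall what we need from \cite{GM97}. Let $\cZ$ be a Banach space with a normalized bimonotone basis $(e_j)_{j\geq1}$. For an interval $E\subset\BN$, the corresponding coordinate projection is also denoted by $E$. Put
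\[
\|x\|_{(n)}=\sup\Big\{\sum_{i=1}^n\|E_ix\|\colon E_1<\cdots<E_n\mbox{ intervals}\Big\}.
\]
A {\em block sequence} is a sequence of nonzero vectors with successive finite supports, and its closed span is a {\em block subspace}. We call a block sequence $(x_n)$ with $\|x_n\|_{(n)}\leq1$ for all $n$ a {\em test sequence}. Subsequences of test sequences are test sequences. For a block subspace $\cV$ and an operator $T$ defined on $\cV$, let $\tn{T}_\cV$ be the supremum of $\limsup_n\|Tx_n\|$ over all test sequences in $\cV$. This is a seminorm, and $\tn{T}_\cV\leq\|T\|$.

The next theorem collects Lemma 4, Theorem 5 and Lemma 11 of \cite{GM97}, for the set of spreads generated by the shift; see Section 4.2 of that paper.

\begin{theorem}[Gowers and Maurey]\label{T:GM}
There is a Banach space $\cZ$ with a normalized bimonotone basis on which the forward shift $S_+$ is an isometry and the backward shift $S_-$ is a contraction, and such that, with the notation
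\[
T_f=\sum_{j\geq0}c_jS_+^j+\sum_{j>0}c_{-j}S_-^j\qquad\Big(f=\sum_jc_jz^j\in\BA\Big),
\]
the following hold:
\begin{itemize}
\item[(a)] every block subspace contains a test sequence $(x_n)$ with $\|x_n\|\geq1/2$ for all $n$;
\item[(b)] for every block subspace $\cV$, every $T\in\cB(\cV,\cZ)$ and every $\varepsilon>0$ there is a trigonometric polynomial $f$ with $\tn{T-T_f}_\cV<\varepsilon$;
\item[(c)] $\tn{T_f}_\cZ=\|f\|_\BA$ for every trigonometric polynomial $f$.
\end{itemize}
\end{theorem}

From now on $\cZ$ is this space. We have $\|T_f\|\leq\|f\|_\BA$. The operator $T_fT_g-T_{fg}$ has finite rank for trigonometric polynomials, and so it is compact for all $f,g\in\BA$. A function $f\in\BA$ without zeros is invertible in $\BA$, and is joined to $z^{\wind(f)}$ by a path of invertible elements. For such $f$ it follows that $T_f$ is Fredholm, with
\begin{equation}\label{IndTf}
\Ind(T_f)=-\wind(f).
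\end{equation}
For $f=\sum_jc_jz^j\in\BA$ and $N\in\BN$ put $\omega_f(N)=2\sum_j|c_j|\min\{1,|j|/N\}$. Then $\omega_f(N)\to0$ as $N\to\infty$.

\begin{lemma}\label{L:eigen}
Let $z\in\BT$ and $n,N,q\in\BN$. There are $x,y\in\cZ$ and $\xi\in\cZ^*$, all with finite support in $(q,\infty)$, such that $\|x\|_{(n)}\leq1$, $\|\xi\|\leq1$, $\xi(x)=\|y\|=1/2$, and
\[
\|\xi T_f-f(z)\xi\|\leq\omega_f(N),\qquad \|(T_f-f(z)I)S_+^jy\|\leq\omega_f(N)
\]
for all $f\in\BA$ and $j\geq0$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $p(\zeta)=N^{-1}\sum_{i=0}^{N-1}(\zeta/z)^i$. Then $\|p\|_\BA=1$ and $\|(f-f(z))p\|_\BA\leq\omega_f(N)$, as one checks on monomials. By Theorem \ref{T:GM}(c) and scaling, there is an $x$ with finite support in $(q+N,\infty)$ such that $\|x\|_{(n)}\leq1$ and $\|T_px\|=1/2$. Put $y=T_px$. Since the basis is bimonotone, there is a functional $\eta$ of norm one with finite support in $(q+N,\infty)$ and $\eta(y)=1/2$. Put $\xi=\eta T_p$.

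The range of $T_pT_f-T_{pf}$ lies in the span of $e_1,\ldots,e_N$, on which $\eta$ vanishes. Hence $\xi T_f-f(z)\xi=\eta T_{(f-f(z))p}$. Also $T_fT_p=T_{fp}$, and therefore $(T_f-f(z)I)S_+^jy=T_{(f-f(z))p}S_+^jx$. Both estimates follow.
\end{proof}

We can now define the two spaces. Choose a countable set $\cD\subset\BA$ such that $\cD\cap\BA_m$ is dense in $\BA_m$ for $m=-1,0,1$, and such that $1/f\in\cD$ whenever $f\in\cD$ has no zeros. Choose integers $N_k\to\infty$ with
\begin{equation}\label{summable}
\sum_{k}\omega_f(N_k)<\infty\qquad(f\in\cD).
\end{equation}
Let $(z_k,z_k',\la_k)$, $k\geq1$, be a sequence in $\Gamma$ that has every point of $\Gamma$ as a cluster point. Apply Lemma \ref{L:eigen} with $n=k$ and $N=N_k$, once at $z_k$ to obtain $x_k$ and $\xi_k$, and once at $z_k'$ to obtain $x_k'$ and $\xi_k'$. Doing this recursively, we can arrange that there are intervals
\[
E_1<E_1'<\Delta_1<E_2<E_2'<\Delta_2<\cdots
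\]
such that $x_k$ and $\xi_k$ are supported in $E_k$, $x_k'$ and $\xi_k'$ are supported in $E_k'$, and $\Delta_k$ has $k$ elements. We call the intervals $\Delta_k$ {\em gaps}. For $a\in\{0,1\}$ define
\[
\psi_k^a=\xi_k-\la_k^a\xi_k'\ands \cZ_a=\bigcap_{k\geq1}\kr\psi_k^a\subset\cZ .
\]
Both spaces contain all vectors that are supported in the gaps.

\begin{lemma}\label{L:semiFred}
Let $f\in\BA$. Then $T_f|_{\cZ_a}$ is upper semi-Fredholm if and only if $f$ has no zeros, and it is strictly singular only if $f=0$.
\end{lemma}

\begin{proof}[\bf Proof]
If $f$ has no zeros, then $T_f$ is Fredholm, and its restriction is upper semi-Fredholm. Suppose that $f(z)=0$. Shifting the vectors $y$ of Lemma \ref{L:eigen}, for $N=1,2,\ldots$, into successive gaps, we obtain a block sequence $(y_N)$ in $\cZ_a$ with $\|y_N\|=1/2$ and $T_fy_N\to0$. It has no convergent subsequence, so $T_f|_{\cZ_a}$ is not upper semi-Fredholm.

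If $T_f|_{\cZ_a}$ is strictly singular and $f(z)\neq0$ for some $z$, then $T_{f(z)-f}|_{\cZ_a}$ is upper semi-Fredholm. This contradicts the first part, since $f(z)-f$ vanishes at $z$.
\end{proof}

\begin{lemma}\label{L:symbol}
Let $T\in\cB(\cZ_a,\cZ_b)$. There is a unique $f\in\BA$ such that $T-T_f|_{\cZ_a}$ is strictly singular as an operator into $\cZ$. This function belongs to $\BA_{b-a}$.
\end{lemma}

\begin{proof}[\bf Proof]
Uniqueness follows from Lemma \ref{L:semiFred}. Call a block subspace $\cV\subset\cZ_a$ {\em wide} if, for infinitely many $k$, it contains all vectors supported in $\Delta_k$. The terms of any test sequence in $\cZ$ can be shifted forward into successive gaps of this kind. Shifting preserves the norms $\|\cdot\|_{(n)}$. If $g$ is a trigonometric polynomial, it also preserves $\|T_gx\|$ for all $x$ supported sufficiently far out. By Theorem \ref{T:GM}(c) and continuity we conclude that
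\begin{equation}\label{wide}
\tn{T_g}_\cV=\|g\|_\BA\qquad(g\in\BA,\ \cV\mbox{ wide}).
\end{equation}

Let $\cV$ be wide. Theorem \ref{T:GM}(b) gives trigonometric polynomials $f_j$ with $\tn{T-T_{f_j}}_\cV\to0$. By \eqref{wide} they converge in $\BA$, and the limit $f_\cV$ is the only function with $\tn{T-T_{f_\cV}}_\cV=0$. In particular, $f_\cV$ does not change when $\cV$ is replaced by a smaller wide subspace. Every wide subspace has a wide subspace in common with the one spanned by all the gaps. Hence $f=f_\cV$ is independent of $\cV$. Any test sequence in $\cZ_a$ has a subsequence that lies in a wide subspace, obtained by selecting terms and gaps alternately. Therefore the operator $S=T-T_f|_{\cZ_a}$ satisfies
\begin{equation}\label{null}
Sv_n\to0\quad\mbox{for every test sequence $(v_n)$ in $\cZ_a$}.
\end{equation}

Suppose that $S$ is bounded below on an infinite dimensional subspace $\cZ'$ of $\cZ_a$. The coordinate projections $Q_k$ onto the intervals $[1,\max\Delta_k]$ leave $\cZ_a$ invariant. Given $\varepsilon>0$, choose recursively $k_1<k_2<\cdots$ and unit vectors $u_j\in\cZ'$ with $Q_{k_j}u_j=0$ and $\|u_j-Q_{k_{j+1}}u_j\|<2^{-j}\varepsilon$. For small $\varepsilon$ the vectors $Q_{k_{j+1}}u_j$ span a block subspace of $\cZ_a$ on which $S$ is bounded below. This contradicts \eqref{null} and Theorem \ref{T:GM}(a). So $S$ is strictly singular.

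Finally, the vectors $v_k=\frac12(\la_k^ax_k+x_k')$ form a test sequence in $\cZ_a$. Since $Tv_k\in\cZ_b$, we find from \eqref{null} and Lemma \ref{L:eigen} that
\[
0=\psi_k^b(Tv_k)=\psi_k^b(T_fv_k)+o(1)=\tfrac14\big(\la_k^af(z_k)-\la_k^bf(z_k')\big)+o(1).
\]
Passing to cluster points gives $f\in\BA_{b-a}$.
\end{proof}

We define $\sym(T)$ to be the function $f$ of Lemma \ref{L:symbol}.

\begin{lemma}\label{L:realize}
Every $f\in\cD\cap\BA_{b-a}$ equals $\sym(T)$ for some $T\in\cB(\cZ_a,\cZ_b)$. If $a=b$ and $f$ has no zeros, then $T$ can be chosen Fredholm of index $-\wind(f)$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $\delta_k=\psi_k^bT_f-f(z_k)\psi_k^a$. Since $\la_k^af(z_k)=\la_k^bf(z_k')$, Lemma \ref{L:eigen} gives $\|\delta_k\|\leq2\omega_f(N_k)$. By \eqref{summable}, the formula
\[
\wtilT_fv=T_fv-2\sum_k\delta_k(v)x_k\qquad(v\in\cZ)
\]
defines a compact perturbation of $T_f$. As $\psi_j^b(2x_k)$ is $1$ for $j=k$ and $0$ otherwise, we have
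\begin{equation}\label{intertwine}
\psi_k^b\wtilT_f=f(z_k)\psi_k^a\qquad(k\geq1).
\end{equation}
So $\wtilT_f$ maps $\cZ_a$ into $\cZ_b$, and its restriction $T$ has $\sym(T)=f$.

Now let $a=b$ and assume that $f$ has no zeros. Then $1/f\in\cD\cap\BA_0$. The functionals $\psi_k^a$ separate the points of $\cZ/\cZ_a$, so \eqref{intertwine} shows that $\wtilT_f$ and $\wtilT_{1/f}$ induce mutually inverse operators on this quotient. Hence $T$ and $\wtilT_f$ have the same kernel and isomorphic cokernels, and \eqref{IndTf} applies.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:symbols}]
The maps $\sym$ are linear and unital by the uniqueness in Lemma \ref{L:symbol}. They are multiplicative because the strictly singular operators form an operator ideal and $T_fT_g-T_{fg}$ is compact. Their ranges are dense by Lemma \ref{L:realize}.

Let $T\in\cB(\cZ_a)$ and $f=\sym(T)$. By Lemma \ref{L:semiFred}, $T$ is upper semi-Fredholm if and only if $f$ has no zeros. In that case choose $g\in\cD\cap\BA_0$ with $|f-g|<|f|$ on $\BT$, and let $T'$ be the Fredholm operator with symbol $g$ from Lemma \ref{L:realize}. The symbols of the operators $(1-t)T+tT'$, $0\leq t\leq1$, have no zeros, so these operators are upper semi-Fredholm. Thus $\Ind(T)=\Ind(T')=-\wind(g)=-\wind(f)$. In particular, $T$ is Fredholm.
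\end{proof}

\section{Proof of the second main result}\label{S:ProofMain}

We shall apply Proposition \ref{P:symbols} to a set $\Gamma$ that comes from a circle action. Let
\[
\Pi=\{(w,\sigma)\in\BT\times\BC\colon|\sigma|=|1-w|\}\ands \cP=\BT\times\Pi\times\Pi\times\cdots.
\]
The space $\Pi$ is a two-sphere whose poles have been identified at the point $(1,0)$. The coordinate functions on the compact space $\cP$ are denoted by $w_0$ and $w_i,\sigma_i$, $i\geq1$. The base point of $\cP$ is the point where all $w_i$ are equal to $1$. An element $\la\in\BT$ acts on $\cP$ by multiplying every $\sigma_i$ by $\la$ and leaving every $w_i$ unchanged. A function $f\in C(\cP)$ has {\em weight} $m$ if $f(\la\cdot p)=\la^mf(p)$ for all $\la\in\BT$ and $p\in\cP$.

\begin{lemma}\label{L:topology}
Let $u\in C(\cP)$ have no zeros. Then
\begin{equation}\label{uform}
u=e^{h}\prod_{i\geq0}w_i^{m_i}
\end{equation}
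with $h\in C(\cP)$ and integers $m_i$ of which only finitely many are nonzero. If, in addition, $u=1-\sum_{j=1}^nt_js_j$, where $s_1,\ldots,s_n$ have weight $1$ and $t_1,\ldots,t_n$ have weight $-1$, then $m_0=0$ and at most $n$ of the integers $m_i$ are nonzero.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\rho_l\colon\cP\to\cP$ replace $(w_i,\sigma_i)$ by $(1,0)$ for all $i>l$. For large $l$ the function $u/(u\circ\rho_l)$ is uniformly close to $1$, so it has a continuous logarithm. The function $u\circ\rho_l$ lives on the finite complex $\BT\times\Pi^l$, and $(w_0,\ldots,w_l)$ maps the fundamental group of this complex isomorphically onto that of $\BT^{l+1}$. Hence $u\circ\rho_l$ has a continuous logarithm after division by a monomial in $w_0,\ldots,w_l$. This proves \eqref{uform}.

Now let $u=1-\sum_{j=1}^nt_js_j$. The fixed points of the action form a circle, parametrized by $w_0$. On this circle every $s_j$ vanishes, so that $u=1$ there. Hence $m_0=0$, and we may assume that $h$ vanishes at the base point.

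Put $r=n+1$ and suppose that $r$ of the exponents are nonzero. After renumbering, these are $m_1,\ldots,m_r$. Let $\BS^2=\{(x,\zeta)\in\BR\times\BC\colon x^2+|\zeta|^2=1\}$, with $\BT$ acting by multiplication on $\zeta$. The formula
\[
(x,\zeta)\mapsto\big(w,|1-w|\,\zeta/|\zeta|\big),\qquad w=e^{\pi i(x+1)},
\]
with both poles sent to $(1,0)$, defines a continuous equivariant map from $\BS^2$ to $\Pi$. Using it in the first $r$ copies of $\Pi$, and keeping the other coordinates as at the base point, we get an equivariant map $\kappa\colon(\BS^2)^r\to\cP$. We have
\[
u\circ\kappa=e^{2\pi i\theta},\quad\mbox{where}\quad\theta=\sum_{l=1}^rm_l\,\frac{x_l+1}{2}+\frac{h\circ\kappa}{2\pi i}.
\]
The function $\theta$ is invariant, because $u$ is invariant and the orbits are connected. It is integer valued on the zero set of the equivariant map
\[
s=(s_1\circ\kappa,\ldots,s_n\circ\kappa,0)\colon(\BS^2)^r\to\BC^r.
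\]

The action on $(\BS^2)^r$ has $2^r$ fixed points, given by $x_l=\pm1$, and is free elsewhere. The values of $\theta$ at the fixed points are the sums $\sum_{l\in\Lambda}m_l$ with $\Lambda\subset\{1,\ldots,r\}$. Since no $m_l$ is zero, the largest sum $\mu$ occurs for exactly one set $\Lambda$, and all other sums are at most $\mu-1$. By approximation and averaging we find a smooth invariant real function $\chi$ with $|\chi-\operatorname{Re}\theta|<1/4$. Let $c\in(\mu-3/4,\mu-1/4)$ be a regular value of $\chi$. Then $\Omega=\{\chi\geq c\}$ is a compact, oriented, invariant manifold with boundary, of dimension $2r$. It contains exactly one fixed point, and this is an interior point. On $\partial\Omega$ we have $\mu-1<\operatorname{Re}\theta<\mu$, so $s$ has no zeros there.

The equivariant map $\zeta=(\zeta_1,\ldots,\zeta_r)\colon\Omega\to\BC^r$ vanishes only at the fixed point, where it is a local diffeomorphism. Hence $\zeta/|\zeta|\colon\partial\Omega\to\BS^{2r-1}$ has degree $\pm1$. The map $s/|s|\colon\partial\Omega\to\BS^{2r-1}$ is not surjective, so it has degree $0$. However, these two maps are homotopic. Indeed, equivariant maps from $\partial\Omega$ to $\BS^{2r-1}$ are the sections of the sphere bundle $(\partial\Omega\times\BS^{2r-1})/\BT$ over the manifold $\partial\Omega/\BT$. The base has dimension $2r-2$ and the fiber is $(2r-2)$-connected, so any two sections are homotopic. This contradiction completes the proof.
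\end{proof}

\begin{lemma}\label{L:Peano}
Let $k_0,k_1,\ldots$ be integers. There is a continuous surjection $\phi\colon\BT\to\cP$ such that all functions $w_i\circ\phi$ and $\sigma_i\circ\phi$ belong to $\BA$, and $\wind(w_i\circ\phi)=k_i$ for $i\geq0$.
\end{lemma}

\begin{proof}[\bf Proof]
There is a Helson set $E\subset\BT$ that is homeomorphic to the Cantor set \cite[Sections 5.2 and 5.6]{R62}. The Helson property means that every continuous function on $E$ is the restriction of a function in $\BA$. Let $g\colon E\to\BT$ be continuous and $k\in\BZ$. As $E$ is totally disconnected, $g(z)=z^ke^{ih(z)}$ on $E$ for a continuous real function $h$. Extending $h$ to a real function in $\BA$, we extend $g$ to a unimodular function in $\BA$ with winding number $k$.

Take a continuous surjection $(g_0,g_1,g_1',g_2,g_2',\ldots)$ from $E$ onto a countable product of circles. Extend its coordinates as above, with $\wind(g_i)=k_i$. Then define $\phi$ by $w_i\circ\phi=g_i$ and $\sigma_i\circ\phi=(1-g_i)g_i'$.
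\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main2}]
If \eqref{SC} holds, then $D^{-1}V=I_\cY-TS$ for some $S\in\cB(\cY,\cX)$ and $T\in\cB(\cX,\cY)$. Conversely, $I_\cX-ST$ and $I_\cY-TS$ are always SC. Since EAE preserves the Fredholm property and the index, we have, as in \cite{tHL},
\begin{equation}\label{ISC}
\ISC(\cX,\cY)=\{\Ind(I_\cY-TS)\colon I_\cY-TS\mbox{ is Fredholm}\}.
\end{equation}
This set contains $0$. Let $I-TS$ be Fredholm of index $k$. Its powers are of the form $I-T'S$. If $Q$ is an inverse of $I-TS$ modulo the finite rank operators, then $I+QTS$ is a finite rank perturbation of $Q$, and so it has index $-k$. Hence $k\BZ\subset\ISC(\cX,\cY)$, which proves the first statement.

For the converse, let $k_0=d$ and let $k_1,k_2,\ldots$ be a list of the elements of $\Sigma$, with repetitions allowed. Take $\phi$ from Lemma \ref{L:Peano} and put
\[
\Gamma=\{(z,z',\la)\in\BT^3\colon\phi(z)=\la\cdot\phi(z')\}.
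\]
Since $\phi$ is a quotient map, $\BA_m$ consists of those functions in $\BA$ that have the form $f\circ\phi$ with $f\in C(\cP)$ of weight $m$. Let $\cX=\cZ_1$ and $\cY=\cZ_0$ be the spaces of Proposition \ref{P:symbols}.

A Fredholm operator on $\cX$ or $\cY$ has a symbol $u\circ\phi$ with $u$ as in \eqref{uform}. Its index is therefore
\begin{equation}\label{IndSum}
-\wind(u\circ\phi)=-\sum_{i\geq0}m_ik_i\in d\BZ.
\end{equation}
Operators with symbols close to $w_0^m\circ\phi$ are Fredholm of index $-md$. So on both spaces the Fredholm indices form the group $d\BZ$, and $\IEAE(\cX,\cY)=d\BZ$ by \cite[Proposition 1.7]{tHL}.

By \eqref{ISC}, each element of $\ISC(\cX^n,\cY)$ is the index of a Fredholm operator $I_\cY-\sum_{j=1}^nT_jS_j$ with $S_j\in\cB(\cY,\cX)$ and $T_j\in\cB(\cX,\cY)$. Here $\sym(S_j)\in\BA_1$ and $\sym(T_j)\in\BA_{-1}$, so the second part of Lemma \ref{L:topology} applies to the corresponding function $u$. Thus $m_0=0$ and the sum in \eqref{IndSum} has at most $n$ nonzero terms. It follows that the index is a sum of $n$ elements of $\Sigma$.

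To see that all such sums occur, fix $i\geq1$. The function $\sigma_i$ has weight $1$, the function $\tau_i=-\frac12w_i\overline{\sigma_i}$ has weight $-1$, and their compositions with $\phi$ are in $\BA$. We have
\[
1-\tau_i\sigma_i=1-\tfrac12(1-w_i)^2.
\]
The polynomial $1-\frac12(1-w)^2$ has the zeros $1\pm\sqrt2$, one inside and one outside $\BT$. Hence $(1-\tau_i\sigma_i)\circ\phi$ has no zeros and has winding number $k_i$. If $S\in\cB(\cY,\cX)$ and $T\in\cB(\cX,\cY)$ have symbols sufficiently close to $\sigma_i\circ\phi$ and $\tau_i\circ\phi$, then $I_\cY-TS$ is Fredholm of index $-k_i$. As $\Sigma=-\Sigma$, every element of $\Sigma$ arises in this way. Finally, a product of $n$ operators $I_\cY-T_jS_j$ has the form $I_\cY-\sum_{j=1}^nT_j'S_j$. So every sum of $n$ elements of $\Sigma$ belongs to $\ISC(\cX^n,\cY)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C:unbounded}]
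We first work with an arbitrary pair $(\cX,\cY)$. Let $\cE$ be the subgroup of $\GL(\cX\oplus\cY)$ generated by the block triangular operators with identities on the diagonal. It lies in the identity component. Its image $[\cE]$ in the Calkin algebra of $\cX\oplus\cY$ is normalized by the invertible block diagonal elements of that algebra. If $I-TS$ is Fredholm, then the identity
\[
\mat{I&S\\0&I}\mat{I-ST&0\\0&I}\mat{I&0\\T&I}=\mat{I&0\\T&I}\mat{I&0\\0&I-TS}\mat{I&S\\0&I}
\]
therefore shows that $[I-ST]\oplus[I-TS]^{-1}\in[\cE]$. Now take products of such elements and their inverses. For each $k$ in the group generated by $\ISC(\cX,\cY)$ we obtain an $M\in\cE$ whose left upper entry is Fredholm of index $k$. This $M$ is a coupling of two Fredholm operators of index $k$.

Let $q$ be a product of $n+2$ distinct primes, and let $\Sigma$ be the union of the groups $(q/p)\BZ$, where $p$ runs through these primes. Then $\Sigma$ generates $\BZ$, but any sum of $n+1$ elements of $\Sigma$ is divisible by one of the primes. Take $\cX$ and $\cY$ from Theorem \ref{T:main2} with $d=1$. By the first paragraph there are Fredholm operators $U$ and $V$ of index $1$ with a coupling in $\cE$. Since $1\notin\ISC(\cX^{n+1},\cY)$, the operators $I_{\cX^n}\oplus U$ and $V$ are not SC.
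\end{proof}

\begin{remark}
The first paragraph of this proof, combined with Theorem \ref{T:main1}, shows that the conjecture of \cite{tHL} does hold when one of the two spaces is a finite direct sum of spaces with the PFP.
\end{remark}

\section{Applications to concrete pairs of spaces}\label{S:Appl}

For the classical sequence spaces, Theorem \ref{T:main1} gives a complete list of the spaces $\cY$ for which the two relations differ.

\begin{corollary}\label{C:lp}
Let $\cX=c_0$ or $\cX=\ell^p$, $1\leq p<\infty$, and let $\cY$ be any Banach space. Then EAE and SC differ on $(\cX,\cY)$ if and only if $\cY$ has no complemented copy of $\cX$ and admits a Fredholm operator of nonzero index.
\end{corollary}

\begin{proof}[\bf Proof]
Let $M$ be a coupling of $U$ and $V$. First suppose that $\cY=\cX\oplus\cY_0$. Since $\cX^2\simeq\cX$, there is an isomorphism $\Theta\colon\cX\oplus\cY\to\cY$ that maps $\cX\oplus\cX$ onto $\cX$ and is the identity on $\cY_0$. The invertible operator $\Theta M^{-1}\Theta^{-1}$ has the same compression to $\cY_0$ as $V$. So condition (iii) of Theorem \ref{T:main1} holds, and $U$ and $V$ are SC.

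Next suppose that $\cY$ has no complemented copy of $\cX$. The identity $I_\cX$ factors through every noncompact operator on $\cX$, see \cite[Chapter 2]{LT77}. Hence the operators on $\cX$ that factor through $\cY$ are compact. By \eqref{Ids}, $U$ is Fredholm, and so is $V$. If their index is zero, then $V$ is a finite rank perturbation of an invertible operator, so (iii) holds and they are SC. If they are SC, then $U$ has index zero by \eqref{SC}. Since every integer is a Fredholm index on $\cX$, the result follows from the description of $\IEAE(\cX,\cY)$ in the introduction.
\end{proof}

In the next result the exponents of the summands need not be related. The last part of the proof is the infinite repetition argument from the homotopy theory of linear groups, see \cite{M70}.

\begin{corollary}\label{C:Lp}
Let $\cX$ and $\cY$ be finite direct sums of spaces $L^p[0,1]$ with exponents in $(1,\infty)$. Then $\GL(\cX\oplus\cY)$ is connected, and hence EAE and SC coincide on $(\cX,\cY)$.
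\end{corollary}

\begin{proof}[\bf Proof]
Write $\cV=\cX\oplus\cY=\bigoplus_jL^{p_j}$. As $\cV\simeq\cV^2$, it is enough to show that $\GL(\cV\oplus\cV)$ is connected. For the pair $(\cV,\cV)$ condition (iii) of Theorem \ref{T:main1} always holds, so every element of this group is homotopically diagonal. It remains to join $T\oplus I_\cV$ to the identity, for $T\in\GL(\cV)$.

By the Marcinkiewicz--Zygmund theorem, $T$ induces an invertible operator $T_\infty$ on $\bigoplus_jL^{p_j}(\ell^2)\simeq\cV$, and $T\oplus T_\infty$ is similar to $T_\infty$. The operator $T_\infty\oplus T_\infty^{-1}$ can be joined to the identity, by Whitehead's lemma. So $T\oplus I\oplus I$ can be joined to $T\oplus T_\infty\oplus T_\infty^{-1}$. The latter operator is similar to $T_\infty\oplus T_\infty^{-1}$, and can thus be joined to the identity. Since $T\oplus I\oplus I$ is similar to $T\oplus I_\cV$, we are done.
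\end{proof}

\begin{remark}
The homotopy obstruction is not always detected by Fredholm operators. Let $J$ be the James space, and take $\cX=\ell^p(J)$ and $\cY=\ell^q(J)$ with $1<p<q<\infty$. Both spaces contain a complemented copy of $\ell^2$, so $\ISC(\cX,\cY)=\BZ$ by \eqref{ISC}. By \cite[Theorem 1.6]{tHL}, EAE and SC coincide for Fredholm operators on this pair. The forward shifts $U$ on $\cX$ and $V$ on $\cY$ have the coupling
\[
M(x,y)=\big((y_1,x_1,x_2,\ldots),(y_2,y_3,\ldots)\big).
\]
Since $J^{**}/J$ has dimension one, $\cX^{**}/\cX\simeq\ell^p$ and $\cY^{**}/\cY\simeq\ell^q$. If condition (iii) of Theorem \ref{T:main1} held, then passing to these quotients and using Pitt's theorem would make the forward shift on $\ell^q$ a compact perturbation of an invertible operator. Hence $M$ is not homotopically diagonal, and $U$ and $V$ are not SC.
\end{remark}

\end{document}
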